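# Maximal EF1 Allocations for Two Agents under Conflict Constraints: PLS-Completeness and a Superpolynomial Query Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equbal et al. proved that two agents with monotone valuations have a maximal EF1 allocation on every conflict graph, and that one can be found in pseudopolynomial time. They asked whether polynomial time is possible. We show unconditionally that it is not: $m^{\Omega(\log m)}$ value queries are necessary for $m$ items. When the valuations are given by circuits, the problem is PLS-complete. Both results hold for identical XOS valuations. We also give a fully polynomial approximation scheme, and show that a polynomial dependence on $1/\varepsilon$ is necessary.

## 1. Introduction

The $m$ items are the vertices of a *conflict graph* $G$. An *allocation* is a pair $(A,B)$ of disjoint independent sets. It is *maximal* if every unallocated vertex has a neighbour in $A$ and a neighbour in $B$.

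Agent $i\in\{1,2\}$ has a monotone non-decreasing valuation $v_i$ with $v_i(\emptyset)=0$ and values in $\{0,\dots,V\}$. An allocation is *$\gamma$-EF1* if each agent values her bundle at least $\gamma$ times as much as the other bundle, after removing at most one item from the latter. *EF1* means 1-EF1. A valuation is *XOS* if it is a maximum of non-negative additive functions.

### Previous results

Kumar et al. [3] found maximal EF1 allocations on interval graphs. The main theorem of Equbal et al. [1], first proved in the conference paper [2], is that they exist on every graph and can be computed with a value oracle in time $\mathrm{poly}(m)\cdot V$. Paper [2] also gives the bound $\mathrm{poly}(m)\cdot3^{m/3}$. Polynomial time is known for additive valuations, and for bipartite and interval graphs [1, 2].

The concluding section of [1] asks whether polynomial time is possible in general. The subsequent papers [4, 5] study complete allocations in terms of the number of agents and the maximum degree. To my knowledge the question has remained open, with no hardness result and no superpolynomial lower bound. Without conflicts, $O(\log m)$ queries suffice [6].

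### New results

**Theorem 1.**

**(a)** There are constants $\alpha,\beta>0$ such that, for every sufficiently large $m$, some $m$-vertex graph has the following property. Every randomized algorithm that finds a maximal EF1 allocation with probability at least $2/3$ makes at least $m^{\alpha\log m}$ value queries in the worst case. This holds for identical XOS valuations with $V=\lfloor m^{\beta\log m}\rfloor$.

**(b)** If the valuations are given by Boolean circuits, finding a maximal EF1 allocation is PLS-complete. Hardness holds for identical XOS valuations.

**(c)** For every $\varepsilon\in(0,1)$, a maximal $(1-\varepsilon)$-EF1 allocation can be found with a value oracle in time $\mathrm{poly}(m,\log V,1/\varepsilon)$.

To make the problem in (b) total, a violation of monotonicity is also accepted as an answer. Our hard instances have no such violation.

Part (a) answers the question of [1] negatively, in the model used there. It also shows that the pseudopolynomial bound is optimal up to the exponent of $V$: no algorithm uses $\mathrm{poly}(m)\cdot V^{o(1)}$ queries. Since $(1-\varepsilon)$-EF1 is EF1 for $\varepsilon=1/(V+1)$, no scheme as in (c) uses $\mathrm{poly}(m,\log V)\cdot(1/\varepsilon)^{o(1)}$ queries either. Both hardness results transfer to chores by negating the valuation [1, Proposition 1].

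Parts (a) and (b) are the main contribution. Part (c) and membership in PLS are short consequences of the method of [1, 2].

### Idea of the proof

Local search has been used to prove hardness of the stronger notion EFX without conflicts [7, 8]. For EF1, the hardness has to come from the graph.

We build a graph whose independent sets record a window of a computation. Maximality forces each bundle to hold its own record, which survives the deletion of any one item. The value of a bundle is essentially the potential of the recorded state. Additional control vertices prevent ties: if both bundles are at the same stage, one of them holds the two highest-ranked allocated control vertices.

Each step of the computation has three stages. A *funnel* erases the oldest record, a *path* merges the branches created by the erasure, and a *gate* selects the next move.

## 2. Guarded ascent

An *ascent instance* consists of:

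- integers $r\ge1$, $k=2r+1$ and $N\ge k$, and a finite alphabet $\Sigma\supseteq[12]$;
- maps $g_c:\Sigma^N\to\Sigma^N$, one for each *colour* $c\in[12]$;
- a potential $p:\Sigma^N\to\mathbb Z_{\ge0}$.

Colour $c$ is *down* at $x$ if $p(g_c(x))\le p(x)$. A *peak* is a word at which at least two colours are down.

The instance is *guarded* if the following holds. Whenever $c$ is the only down colour at $x$, and $x'\ne x$ agrees with $x$ in at least $r$ of the last $k$ coordinates, we have

$$p(x')<p(g_c(x))\quad\text{and}\quad p(g_{c'}(x'))<p(g_c(x))\ \text{ for all }c'. \tag{1}$$

The maps are given by a *program* of length $P>N$. It starts with $(\xi_{1-N},\dots,\xi_0)=x$ and $\xi_1=c$. For $j=2,\dots,P$, it obtains $\xi_j$ by applying a function $f_j:\Sigma^2\to\Sigma$ to two specified earlier letters. The last $N$ letters are $g_c(x)$. Such a program can extract bits, simulate Boolean gates and pack bits into letters, so it simulates Boolean circuits with polynomial overhead.

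**Theorem 2.** For every guarded ascent instance there are a graph $G$ and a monotone integer XOS valuation $v$ with the following properties.

1. $G$ does not depend on $p$ and has at most $P|\Sigma|^3\,2^{O(r)}$ vertices.
2. Each value of $v$ can be computed from at most 13 values of $p$, and is at most $(1+\max p)\,P^{O(1)}(2^r|\Sigma|)^{O(r)}$.
3. From every maximal allocation that is EF1 for the common valuation $v$, one can read off two words, one of which is a peak.

For fixed $r$ and $\Sigma$, all these computations take polynomial time, given the program and access to $p$.

Sections 3–5 prove this theorem. Two distinct vertices are called *compatible* if they are not adjacent.

## 3. The graph

### 3.1 A machine that repeats the program

Put $n=2P$ and $T=7P$, so that $T>3(n+1)$. The *rounds* are the elements $s\in\mathbb Z_T$. Let $\tau(s)\in[P]$ be congruent to $s$ modulo $P$. A *state* is a tuple

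$$\sigma=(s;X_{s-n+1},\dots,X_s)$$

with arbitrary letters $X_i\in\Sigma$. We regard its last $N+\tau(s)$ letters as $\xi_{1-N},\dots,\xi_{\tau(s)}$. They need not form a correct computation.

A step with colour $c$ increments $s$, discards the oldest letter and appends a letter $X_{s+1}$. The resulting state is denoted $\sigma^c$.

- If $\tau(s)<P$, then $X_{s+1}$ is computed by the instruction $f_{\tau(s)+1}$, regardless of $c$. Let $R_s$ be the set of at most two variables that this instruction reads.
- If $\tau(s)=P$, then $X_{s+1}=c$. Put $R_s=\emptyset$.

Let $\mathrm{out}(\sigma)$ be the last $N$ letters after $P-\tau(s)$ further steps, and set

$$\Psi(\sigma)=P\cdot p(\mathrm{out}(\sigma))+\tau(s).$$

If $\tau(s)<P$, then $\Psi(\sigma^c)=\Psi(\sigma)+1$. If $\tau(s)=P$ and $x=\mathrm{out}(\sigma)$, then

$$\Psi(\sigma)=Pp(x)+P,\qquad \Psi(\sigma^c)=Pp(g_c(x))+1. \tag{2}$$

Call $c$ *down at $\sigma$* if $\Psi(\sigma^c)\le\Psi(\sigma)$. This happens exactly when $\tau(s)=P$ and $c$ is down at $\mathrm{out}(\sigma)$.

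### 3.2 Two templates

**The gate.** The gate has *roles* $q_1,\dots,q_k$ and thirteen *skeleton* roles: $u$, and $w_i,d_i,d_i'$ for $i\in[4]$. The skeleton is covered by six *triples*:

- two *centres*, $\{u,w_1,w_2\}$ and $\{u,w_3,w_4\}$;
- four *leaves*, $\Lambda_i=\{w_i,d_i,d_i'\}$.

Two distinct roles are compatible if one of them is some $q_j$, or if they lie in a common triple.

An *exit* is a set of roles

$$E(i,J)=\Lambda_i\cup\{q_j:j\in J\},\qquad i\in[4],\quad J\subseteq[k],\quad |J|=r.$$

Let $\mathcal E$ be the set of exits. The only role that belongs to no exit is $u$.

Put $\chi(J)=\min(J\cup\{3\})$, the standard 3-colouring of the Kneser graph. Disjoint $r$-sets get different values, because $\{3,\dots,k\}$ has only $2r-1$ elements. Identify $[4]\times[3]$ with $[12]$, and give $E(i,J)$ the colour $(i,\chi(J))$.

**The funnel.** A funnel is a rooted tree. Each node has an ordered set $F$, its *face*, and two *new* elements $h,h'$. Its *bag* is $F\cup\{h,h'\}$. The face of the root is a given ordered set of size $r+9$. The *out-faces* of a node are defined as follows.

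- If $|F|\ge3$, delete any two of the first three elements of $F$ and append $h$ or $h'$. Each of these six out-faces is the face of one child.
- If $|F|=2$, delete the first element and append $h$ or $h'$. The node has no children, and its two out-faces are called *outlets*.

A funnel has $L=2\cdot6^{r+7}$ outlets, which we number, and at most $L$ nodes. Each outlet is an ordered pair of elements outside the root face. We will use the following splitting property.

> **(S)** If two disjoint subsets of a node's bag contain $h$ and $h'$ respectively, then one of them is contained in an out-face of that node.

Indeed, if $|F|\ge3$, one of the subsets contains at most one of the first three elements of $F$. If $|F|=2$, one of them omits the first element.

### 3.3 Vertices

There are $3T$ *layers* $(s,\varphi)$, ordered cyclically by round $s$ and, within a round, by $\varphi\in[3]$. Each layer has its own variables:

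| Layer | Name | Variables |
|---|---|---|
| $(s,1)$ | funnel layer | $X_s\in\Sigma$ and $E_s\in\mathcal E$ |
| $(s,2)$ | path layer | $\ell_s\in[L]$ |
| $(s,3)$ | gate layer | $b_s\in\{0,1\}$ |

A *label* of a layer is any assignment to its variables. Every vertex belongs to a layer and *asserts* a label of that layer. Only the gate vertices defined below assert anything more.

**Cell vertices.** Each label of each layer has four cell vertices, which form two disjoint *cell edges*.

A *filling* of a round chooses, in each of its three layers, a label and one end of each of that label's two cell edges. It thus consists of six vertices. Every round has $K=128|\Sigma||\mathcal E|L$ fillings, which we number.

**Control vertices.**

- In layer $(s,1)$, build one funnel for each label $(X_s,E_s)$ and each filling of round $s-n-1$. Its root face consists of the six vertices of the filling and the $r+3$ roles in $E_s$, in a fixed order. The new elements of its nodes are control vertices with this label.
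- In layer $(s,2)$, each label has its own control vertices $o_0,\dots,o_K$.
- In layer $(s,3)$, give each role other than $u$ the *scope* $\{b_s,\ell_s\}\cup R_s$, and add $X_{s-k+j}$ to the scope of $q_j$. There is one control vertex for each such role and each assignment to its scope, and it asserts that assignment. We call these *gate vertices*.

In bags and faces, we identify a gate vertex with its role. Counting gives at most $P|\Sigma|^3\,2^{O(r)}$ vertices in total.

### 3.4 Edges

The layers *live* at $t=(s,\varphi)$ are those from $(s-n,1)$ through $t$. We also call their variables and cell vertices live.

Each label *inherits* some earlier vertices.

- A label $(X_s,E_s)$ inherits all cell vertices of round $s-n-1$, which we call *junk*. It also inherits each gate vertex of round $s-1$ that meets two conditions: its role lies in $E_s$, and the machine writes $X_s$ when given the colour of $E_s$ and the vertex's asserted values on $R_{s-1}$.
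- A label $\ell_s$ inherits both vertices of outlet number $\ell_s$ of every funnel of round $s$.
- The label $b_s=0$ inherits all vertices $o_0$ of round $s$, and the label $b_s=1$ inherits all vertices $o_K$ of round $s$. These vertices have role $u$.

A vertex is *active* for a label if it is inherited by that label or is a control vertex with that label. An active vertex is never a live cell vertex.

Two vertices are adjacent if their assertions disagree, or if their rounds have cyclic distance greater than $n+1$. Otherwise we compare their layers along the short arc. They are compatible exactly when they can be named $y,z$, with $y$ in a layer no later than that of $z$, so that one of the following holds.

- **(C1)** $y$ is a cell vertex live at the layer of $z$, and $yz$ is not a cell edge.
- **(C2)** $y$ is active for the label of $z$, and $z$ is a cell vertex.
- **(C3)** $y$ is active for the label of $z$, $z$ is a control vertex, and the rule for the layer of $z$ holds:
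  - *Funnel:* $y$ and $z$ lie in a common bag of the funnel of $z$.
  - *Path:* $z=o_i$, and $y$ is either the second vertex of outlet $\ell_s$ of a funnel for filling $i$, or the first vertex of outlet $\ell_s$ of a funnel for filling $i+1$.
  - *Gate:* the roles of $y$ and $z$ are compatible.

This defines $G$, which does not depend on $p$. We record one consequence of the rules.

> **(O)** Let $\lambda$ be a label of layer $t$. If $y$ is active for $\lambda$, $z$ is a cell vertex live at $t$, and $z$ agrees with both $y$ and $\lambda$, then $y$ and $z$ are compatible.

If $z$ lies in layer $t$, this is (C2). Otherwise (C1) applies: either $y$ is a control vertex and $z$ is live at its layer, or $y$ is junk and is live at the layer of $z$.

## 4. The valuation

### 4.1 Reading an independent set

Let $I$ be a nonempty independent set. Its rounds have pairwise cyclic distance at most $n+1$. Since $T>3(n+1)$, they lie in an interval of at most $n+2$ rounds. So $I$ has a last layer $t=(s,\varphi)$, its *top layer*, and asserts a unique label $\lambda$ of that layer.

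Apply the edge rules to a vertex of $I$ in layer $t$. They show that every vertex of $I$ is either a cell vertex live at $t$ or active for $\lambda$. Let $I^\circ$ be the set of active vertices of $I$.

Call $I$ *readable* if $I^\circ\ne\emptyset$ and every live variable is asserted by some vertex of $I$. A readable set determines a state $\sigma(I)$ of round $s$.

For readable $I$, let $H(I)\supseteq I^\circ$ be the set of all vertices that are active for $\lambda$ and agree with $I$ on the live variables. We now describe $H(I)$ and give its vertices *ranks*.

**Funnel layer.** $H(I)$ consists of all junk, the new vertices of the $K$ funnels with label $\lambda$, and at most one gate vertex for each role in $E_s$. Number the nodes of these funnels $1,2,\dots$ in a fixed order, with parents before children. The rank of a new vertex is the number of its node. Inherited vertices have rank 0.

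**Path layer.** $H(I)$ is a sequence

$$o_0,\ a_1,a_1',\ o_1,\ a_2,a_2',\ \dots,\ a_K,a_K',\ o_K,$$

where $(a_i,a_i')$ is an outlet of the funnel for filling $i$. New vertices of different funnels share no bag. Hence two members of the sequence are compatible exactly when they are consecutive. Rank is position in the sequence.

**Gate layer.** $H(I)$ has exactly one vertex of each role, with compatibility as in the template. If some colour is down at $\sigma(I)$, let $i^*\in[4]$ be the first component of the least such colour. Otherwise let $i^*=1$.

List the triples as $T_1,\dots,T_6$: first $\Lambda_{i^*}$, then the centre meeting it, then the other centre, then the remaining leaves in order. A skeleton vertex has rank $j$ if it first occurs in $T_j$. The $q$-vertices have rank 0. For $j\ge2$, the triple $T_j$ has two vertices of rank $j$ and one of smaller rank.

The set $H(I)$ is determined by the top layer and the values of at most $k+6$ variables. So there are at most $3T(|\Sigma||\mathcal E|L)^{k+6}$ such sets. Number them consecutively, and write $\#H(I)$ for the number of $H(I)$. Define

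$$\mathrm{level}(I)=\big(\Psi(\sigma(I)),\ \varphi,\ \#H(I)\big),$$

and let $\rho(I)$ be the largest rank in $I^\circ$.

### 4.2 Definition and monotonicity

A readable set $I$ whose top layer is a gate layer is *exposed by* an exit $E$ if all roles in $I^\circ$ belong to $E$ and the colour of $E$ is down at $\sigma(I)$. No other set is exposed.

Values are quadruples, ordered lexicographically and encoded as integers in mixed radix. For independent $I$, put

$$
v(I)=\begin{cases}
(0,0,0,0)&\text{if $I$ is empty or not readable},\\
(\mathrm{level}(I),\rho(I))&\text{if $I$ is readable and not exposed},\\
(\min_c\Psi(\sigma(I)^c),0,0,0)&\text{if $I$ is exposed}.
\end{cases}
$$

The minimum is over the colours of the exits that expose $I$. All non-independent sets receive one common larger value. By the definition of a down colour, every readable $I$ satisfies

$$v(I)\le(\mathrm{level}(I),\rho(I)). \tag{3}$$

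Evaluating $v(I)$ requires $p$ only at $x=\mathrm{out}(\sigma(I))$ and at the twelve words $g_c(x)$. The counts above give the bound on values in Theorem 2.

**Lemma 3.** The valuation $v$ is monotone.

*Proof.* It suffices to consider independent sets $I\subseteq I'$ with $I$ readable. Let $t$ be the top layer of $I$.

Suppose that $I'$ also has top layer $t$. Then $I'$ is readable with the same state, level and ranks, and $\rho(I')\ge\rho(I)$. Every exit that exposes $I'$ also exposes $I$. With (3), this gives $v(I')\ge v(I)$.

Now suppose that $I'$ has a later top layer. No vertex of $I^\circ$ is a live cell vertex there, so every vertex of $I^\circ$ is inherited by the top label of $I'$. Junk is inherited in only one layer, and a control vertex is inherited only in the layer after its own. Hence the top layer of $I'$ is the layer immediately after $t$, and $I'$ is readable. There are two cases.

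- *$t$ is a funnel or path layer.* The state is unchanged and $\varphi$ increases. The set $I'$ is not exposed, since if its top layer is a gate layer it contains a vertex of role $u$. Thus $v(I')>v(I)$.
- *$t=(s,3)$.* Let $c$ be the colour of the exit $E_{s+1}$ asserted by $I'$. Since $I^\circ$ is nonempty and inherited, its roles lie in $E_{s+1}$ and $\sigma(I')=\sigma(I)^c$. If $c$ is not down, then $\Psi$ increases and (3) gives $v(I')>v(I)$. If $c$ is down, then $E_{s+1}$ exposes $I$, so $v(I)\le(\Psi(\sigma(I')),0,0,0)<v(I')$. ∎

## 5. Maximal allocations

Fix a maximal allocation $(A,B)$. Both bundles are nonempty, because $G$ has an edge. A vertex outside $A$ that is compatible with all of $A$ must belong to $B$. Since $B$ is independent, we obtain the following.

> **(M)** There are no two adjacent vertices outside $A$ that are both compatible with all of $A$.

**Lemma 4.** The following statements hold for $A$, and symmetrically for $B$.

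1. $A$ contains two cell vertices of every live layer.
2. No label of the layer after the top layer of $A$ inherits all of $A^\circ$.
3. $A$ is readable, and every vertex of $H(A)\setminus A$ that is compatible with all of $A^\circ$ belongs to $B$.
4. $|A^\circ|\ge2$. Hence, for every $e\in A$, the set $A-e$ is readable and has the same state and level as $A$.

*Proof.* (1) In a live layer, choose a label that agrees with the assertions of $A$, and consider either of its cell edges. If $A$ contained neither end, both ends would be compatible with all of $A$, by (C1) and (O). This contradicts (M).

(2) Suppose that some label does. Its cell vertices are compatible with $A^\circ$ by (C2). Every other vertex of $A$ is a cell vertex that is either still live in the next layer or is junk there, so (C1) or (C2) applies. A cell edge of this label now contradicts (M).

(3) By (2), $A^\circ\neq\emptyset$, so $A$ is readable by (1). By (O), every vertex of $H(A)$ is compatible with $A\setminus A^\circ$. The claim follows from maximality.

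(4) Suppose that $A^\circ=\{y\}$. By (3), it suffices to find two adjacent vertices of $H(A)$ that are both compatible with $y$.

- *Funnel layer.* If $y$ is junk, take the other cell edge with the label of $y$. If $y$ is a gate vertex, take new vertices from the roots of two different funnels. Otherwise $y=h$ is new at some node, and lies in an out-face that omits $h'$. By (2), this out-face is not an outlet. Take $h'$ and a new vertex of the corresponding child; these two share no bag.
- *Path layer.* By (2), $y$ is not an end of the sequence. Take its predecessor and its successor.
- *Gate layer.* If the roles of $A^\circ$ lie in an exit $E$, then $A^\circ$ is inherited by the next label consisting of $E$ and the letter that the machine writes. So by (2), $y$ has role $u$. Take the vertices of roles $w_1$ and $w_3$.

The last assertion follows from (1) and $|A^\circ|\geq 2$. ∎

As just observed, part (2) implies that in a gate layer the roles of $A^\circ$ never lie in a single exit.

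Say that $A$ *dominates* $B$ if $v(A-e)>v(B)$ for every $e\in A$. In that case the allocation is not EF1.

**Proposition 5.** If each of $\sigma(A)$ and $\sigma(B)$ has at most one down colour, then one bundle dominates the other.

*Proof.* **Case 1: the levels differ.** Assume that $\mathrm{level}(A)>\mathrm{level}(B)$. Let $e\in A$ and $\sigma=\sigma(A)$. If $A-e$ is not exposed, then Lemma 4(4) and inequality (3) give $v(A-e)>v(B)$.

Suppose that $A-e$ is exposed by $E(i,J)$. Then the top layer of $A$ is a layer $(s,3)$ with $\tau(s)=P$, and the colour $c$ of this exit is the unique down colour at $x=\mathrm{out}(\sigma)$. Since $v(A-e)=(\Psi(\sigma^c),0,0,0)$, it suffices to show that

$$\Psi(\sigma(B))<\Psi(\sigma^c). \tag{4}$$

Each $q$-vertex of $H(A)$ is compatible with the rest of $H(A)$, so all $2r+1$ of them are allocated, by Lemma 4(3). Those in $A-e$ have indices in $J$. Hence $B$ contains the $q$-vertices of $H(A)$ indexed by some $r$-set $J'$ disjoint from $J$.

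These vertices are active in $B$, so the top layer of $B$ is $(s,3)$ or $(s+1,1)$. In both cases $B$ asserts $X_{s-n+1},\dots,X_s$. These letters define a state $\sigma'$ of round $s$. The word $x'=\mathrm{out}(\sigma')$ agrees with $x$ in the $r$ coordinates indexed by $J'$ among the last $k$. We claim that $x'\ne x$.

- *$B$ has top layer $(s,3)$.* Then $\sigma(B)=\sigma'$. The $q$-vertices also assert $b_s$ and $\ell_s$, so $A$ and $B$ agree on these variables. Moreover $R_s=\emptyset$. If $x'=x$, then $H(A)=H(B)$ and $\Psi(\sigma')=\Psi(\sigma)$, so the levels are equal, a contradiction.
- *$B$ has top layer $(s+1,1)$.* Its label inherits those $r$ vertices. So its exit is $E(i',J')$ for some $i'$, and $\sigma(B)=(\sigma')^{c'}$, where $c'$ is the colour of that exit. Since $J\cap J'=\emptyset$, we have $c'\ne c$. If $x'=x$, then $c'$ is not down at $\sigma'$, and $\Psi(\sigma(B))>\Psi(\sigma')=\Psi(\sigma)$, again a contradiction.

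The guard condition (1) therefore applies to $x$ and $x'$. By (2), $\Psi(\sigma')$ and all the values $\Psi((\sigma')^{c'})$ are smaller than $\Psi(\sigma^c)$. This proves (4), so $A$ dominates $B$.

**Case 2: the levels are equal.** Now $H(A)=H(B)$, so the top layers and top labels coincide.

The ranks also coincide. This needs checking only in a gate layer where one state, say $\sigma(A)$, has a down colour $c$. Then $\tau(s)=P$. The words $x=\mathrm{out}(\sigma(A))$ and $x'=\mathrm{out}(\sigma(B))$ have the same last $k$ letters, because $H(A)=H(B)$. Also $p(x')=p(x)\ge p(g_c(x))$. So (1) forces $x'=x$, and the two states have the same down colours.

We show that one bundle has two active vertices that outrank every active vertex of the other. That bundle then dominates, provided that deleting an item does not make it exposed. Exposure is possible only in a gate layer.

*Path layer.* By Lemma 4(4), $A^\circ$ and $B^\circ$ are disjoint pairs of consecutive members of the sequence. One pair lies entirely after the other.

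*Funnel layer.* Some new vertex of $H(A)$ is allocated. Otherwise, extend the junk in $A$ to a filling. Then $A^\circ$ lies in the root face of the corresponding funnel, and the new vertices of that root contradict Lemma 4(3).

Let $\nu$ be the highest-numbered node with an allocated new vertex $h$, and assume that $h\in A$. Every other $y\in A^\circ$ shares a bag with $h$, necessarily at $\nu$ or at a descendant of $\nu$. By the choice of $\nu$, the vertex $y$ is not new at a proper descendant of $\nu$. So $A^\circ$ lies in the bag of $\nu$. By Lemma 4(3), the other new vertex $h'$ of $\nu$ is allocated.

Suppose that $h'\in B$. Then $B^\circ$ also lies in the bag of $\nu$. By (S), one of $A^\circ,B^\circ$ lies in an out-face. If that out-face is an outlet, this contradicts Lemma 4(2). Otherwise Lemma 4(3) shows that the new vertices of the corresponding child are allocated, contradicting the choice of $\nu$. Hence $h,h'\in A$, as required.

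*Gate layer.* The skeleton vertices of $A^\circ\cup B^\circ$ cannot all lie in one leaf. If they did, the bundle with at most $r$ of the $q$-vertices would have all its roles in an exit. So the highest allocated rank $j$ is at least 2. Let $h,h'$ be the two vertices of rank $j$, and assume that $h\in A$.

Any other triple that contains $h$ comes after $T_j$, and its other two vertices have rank greater than $j$. So the skeleton vertices of $A$ lie in $T_j$. By Lemma 4(3), $h'$ is allocated.

Suppose that $h'\in B$. Then the skeleton vertices of $B$ also lie in $T_j$, so $T_j$ is a centre. One of the bundles has exactly one skeleton vertex. Every vertex of a centre lies in a second triple. The other two vertices of that triple are unallocated and compatible with the active part of this bundle, contradicting Lemma 4(3).

Hence $h,h'\in A$. For every $e\in A$, the set $A-e$ retains a skeleton vertex outside $T_1=\Lambda_{i^*}$. There is at most one down colour, and its exits have leaf $\Lambda_{i^*}$. So $A-e$ is not exposed, and $A$ dominates $B$. ∎

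**Proof of Theorem 2.** By Proposition 5, in every maximal EF1 allocation one of $\mathrm{out}(\sigma(A))$ and $\mathrm{out}(\sigma(B))$ is a peak. For fixed $r$ and $\Sigma$, there are $O(P)$ vertices and $O(P)$ sets $H(I)$, so all the definitions can be evaluated in polynomial time.

It remains to make the valuation XOS. Let $W$ be its largest value. Put $v'(\emptyset)=0$ and $v'(I)=mW+v(I)$ for $I\ne\emptyset$. This preserves monotonicity and domination, and multiplies the largest value by $m+1$.

For nonempty $S$, let $\mu_S$ be the additive function that gives each element of $S$ the weight $v'(S)/|S|$, and all other items weight 0. Then $\mu_S(S)=v'(S)$. If $I\supseteq S$, then $\mu_S(I)=v'(S)\le v'(I)$. For every other nonempty $I$,

$$\mu_S(I)\le(1-1/m)(m+1)W\le mW\le v'(I).$$

So $v'=\max_S\mu_S$ is XOS. ∎

## 6. Proof of Theorem 1

### 6.1 The query lower bound

We use the following theorem of Aaronson [9], which sharpens a result of Aldous.

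> Finding a local maximum of a function $F:\{0,1\}^D\to\mathbb Z_{\ge0}$ on the hypercube with probability at least $2/3$ requires $\Omega(2^{D/2}/D^2)$ randomized queries, even when the values of $F$ are $O(2^D)$.

**Step 1: two successors.** A *pointer* is a pair $(y,i)\in\{0,1\}^D\times[D]$. Write $y^{(j)}$ for $y$ with bit $j$ flipped. The *successors* of $(y,i)$ are $(y^{(i)},1)$ and $(y,\min\{i+1,D\})$. Define

$$\pi(y,i)=D\max_{j\ge i}F(y^{(j)})+i.$$

If the maximum is attained at some $j>i$, then the second successor has larger $\pi$. Otherwise it is attained at $i$, and the first successor has larger $\pi$ unless $y^{(i)}$ is a local maximum. So a pointer with no better successor yields a local maximum of $F$.

**Step 2: twelve colours.** Let $\mathbf a=(a_1,\dots,a_{11})$ be a tuple of pointers, and let $a',a''$ be the successors of $a_1$. Define $g_c(\mathbf a)$ by deleting entry $c$ from the list $(a_2,\dots,a_{11},a',a'')$. Put

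$$p(\mathbf a)=\max_{i\in[11]}\big(12\pi(a_i)-i\big)\ \ge 11.$$

If the maximum is attained at some $i\ge2$, then all colours but one keep $a_i$ and move it to an earlier position. This increases $p$.

If the maximum is attained at $i=1$ and $a_1$ has a better successor, then all colours but one keep that successor. They give potential at least $12(\pi(a_1)+1)-11>p(\mathbf a)$.

Thus, at a peak, $a_1$ has no better successor.

**Step 3: the guard.** Let $r$ be large, and put $D=\lfloor r^2/24\rfloor$, $N=k=2r+1$ and $\Sigma=\mathbb F_{2^r}$. Identify twelve field elements with $[12]$.

Consider the Reed–Solomon code obtained by evaluating the polynomials of degree less than $r$ at $k$ distinct points. Distinct codewords agree in fewer than $r$ positions. Messages have $r^2\ge22D+1$ bits. So we can encode all tuples of pointers, and one extra symbol $\bot$, as distinct codewords, with encoding and decoding circuits of size $\mathrm{poly}(r)$. Call all other words *invalid*.

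On encoded tuples, define $g_c$ and $p$ as in Step 2. Invalid words have potential 0, and every colour maps them to $\bot$. The word $\bot$ has potential 1, and every colour maps it to a fixed tuple.

Down colours occur only at tuples. If $x$ encodes a tuple and $x'\ne x$ agrees with it in at least $r$ positions, then $x'$ is invalid. Hence

$$p(x')=0,\qquad p(g_{c'}(x'))=1,\qquad p(g_c(x))\ge11.$$

So the instance is guarded. Its maps do not depend on $F$, and they have a program of length $P=\mathrm{poly}(r)$.

**Conclusion.** Theorem 2 gives a graph, independent of $F$, with at most $2^{Cr}$ vertices for an absolute constant $C$. The valuation has values at most $2^{O(r^2)}$. Each value query is answered with $O(D)$ queries to $F$. A maximal EF1 allocation yields a local maximum after $O(D)$ further queries. By Aaronson's theorem, $2^{\Omega(r^2)}$ value queries are necessary.

Given $m$, take $r=\lfloor(\log_2m)/C\rfloor$ and pad the graph to $m$ vertices with isolated items that do not affect values. A maximal EF1 allocation of the padded instance restricts to one of the original instance. This proves part (a). ∎

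### 6.2 PLS-hardness

The following problem is PLS-hard, directly from the definition of PLS [10]. Given circuits $g:\{0,1\}^N\to\{0,1\}^N$ and $p:\{0,1\}^N\to\mathbb Z_{\ge0}$, find $x$ with $p(g(x))\le p(x)$. We may assume that $N\ge3$.

Take $r=1$ and $\Sigma=[12]$. Read the letter 1 as the bit 1 and every other letter as the bit 0. Let all twelve maps be the same map, which computes $g$ on the decoded word.

At every word, either all colours are down or none is. So the instance is vacuously guarded, and every peak decodes to a solution. Theorem 2 is the required polynomial-time reduction. ∎

### 6.3 Membership in PLS and the approximation scheme

We use the following result [1, Algorithm 1 and Lemmas 3–4].

> From a maximal independent set $S$, one can compute in polynomial time maximal allocations $(A_0,B_0),\dots,(A_m,B_m)$ such that $A_0=B_m=S$, and $|A_{i-1}\setminus A_i|\le1$ and $|B_i\setminus B_{i-1}|\le1$ for all $i\in[m]$.

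As in [1], it suffices to work with the common valuation $v=v_1$ and then let agent 2 choose her bundle.

Let $Y$ be the more valuable of $B_0$ and $A_m$. If $v(Y)\le v(S)$, then some $i$ satisfies $v(A_{i-1})\ge v(B_{i-1})$ and $v(B_i)\ge v(A_i)$. If neither of these two allocations were EF1, monotonicity would give

$$v(B_{i-1})<v(A_{i-1}\cap A_i)\le v(A_i)<v(B_{i-1}\cap B_i)\le v(B_{i-1}).$$

So $v(Y)\le v(S)$ yields either a maximal EF1 allocation or an explicit violation of monotonicity.

**Membership in PLS.** Search over the maximal independent sets $S$, with objective $v(S)$. The neighbour of $S$ is the greedy extension of $Y$ to a maximal independent set. At a local optimum, either $v(Y)\le v(S)$, or $Y$ and its extension violate monotonicity. This completes part (b).

**Approximation.** Follow the same search, and stop as soon as $v(S)\ge(1-\varepsilon)v(Y)$. If then $v(Y)\le v(S)$, we obtain an exact solution. Otherwise $(S,Y)$ is a maximal allocation that is $(1-\varepsilon)$-EF1 for $v$ in either order.

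Every step taken increases $v(S)$ by at least 1, and by a factor of at least $1/(1-\varepsilon)$. There are therefore $O(\varepsilon^{-1}\log(V+2))$ steps. This proves part (c). ∎

## 7. What remains open

As a function of $m$ alone, the query complexity lies between $m^{\Omega(\log m)}$ and the upper bound $\mathrm{poly}(m)\cdot3^{m/3}$ of [2]. We have not determined whether it is exponential. The case of submodular valuations, which lies between the tractable additive case and the hard XOS case, is also open.
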